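\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\f}{\mathsf{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\gep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Wetting in a well at and beyond saturation]{Wetting in a well at and beyond saturation:\\ Sharp asymptotics on the whole phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

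\begin{document}

\begin{abstract}
We consider the random walk wetting model in a square well. Berger and Massouli\'e found the exact asymptotics of its partition function, and the fluctuations of the first and last contact points, inside Cram\'er's region. They left open the saturation point and the saturated phase. We obtain the exact asymptotics of the partition function for all values of the parameters, with no exponential moment and no additional regularity of the steps. We identify the law of the contact points in total variation, and we give necessary and sufficient conditions for Gaussian, stable, Mittag-Leffler and discrete limits. In particular, at a first order saturation point, where the variational problem has an interval of maximizers, the contact point always selects the inner endpoint of that interval.
\\[3pt]
{\it MSC2020 classification:} Primary: 82B41, 60K35; Secondary: 60K05, 60F05.
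\end{abstract}

\maketitle

\section{Introduction}

The wetting model describes an interface by a random walk that stays above a hard wall and collects a weight $\lambda$ at each contact, see~\cite{Gia07}. When both ends of an interface of length $N$ are held at height $\lfloor aN\rfloor$ above the wall, one obtains a model for the wetting of a square well. It was studied for Gaussian walks in~\cite{BFO09} and for the simple random walk in~\cite{LT15}. Its pinning version was studied in~\cite{FO10}, for walks with all exponential moments.

To our knowledge, the most general results are those of Berger and Massouli\'e~\cite{BM23}. They compute the free energy and find, besides the wetting transition, up to two \emph{saturation} transitions $\lambda_-,\lambda_+$, at which the corners of the well become wet. Their sharp result, \cite[Thm.~3.10]{BM23}, gives an equivalent of the partition function and a local central limit theorem for the first and last contact times $L_N,R_N$. It requires exponential moments on both sides and $\lambda<\min\{\lambda_-,\lambda_+\}$. The remaining range is left open in \cite[Rem.~3.12]{BM23}, where further assumptions on the walk are expected to be necessary. That remark singles out the case of a first order saturation point, at which even the limit of $L_N/N$ was unknown.

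\subsubsection*{Overview of the results}
Our main result, Theorem~\ref{th:main}, removes both restrictions and adds no hypothesis. It gives an equivalent of the partition function for every $\lambda>0$ and $a>0$. On the whole localized phase and on the first order critical curve, it also gives the joint law of $L_N$, $R_N$ and the number of contacts. Sharp local large deviation estimates, which are not available in this generality, are avoided by summing over the contact times first. This produces the renewal function of a killed ladder height process.

We then determine the fluctuations. Up to saturation, if the limiting slope of the interface is finite, $L_N$ has a scaling limit if and only if a tilted step law is in a stable domain of attraction (Theorem~\ref{th:finite}). If the slope is infinite, we characterize the limits under power-law scalings (Theorem~\ref{th:infinite}). Beyond saturation, convergence in law is equivalent to local subexponentiality (Theorem~\ref{th:sat}). This gives the exact range in which the asymptotic formula and the central limit theorem of \cite{BM23} hold (Corollary~\ref{cor:range}). It also shows that the critical curve, which is wet inside Cram\'er's region, can be dry or carry both phases outside of it.

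\subsubsection*{Overview of the article}
Section~\ref{sec:model} recalls the model and two classical theorems. The results are stated in Section~\ref{sec:results}, and Section~\ref{sec:comments} discusses related work and what remains open. The proofs occupy Sections~\ref{sec:prelim}--\ref{sec:cor}.

\section{A review of the model}
\label{sec:model}

Let $S_n=X_1+\dots+X_n$ be a random walk on $\bbZ$. We call a law \emph{aperiodic} if it is not supported by $b+d\bbZ$ for any $b\in\bbZ$, $d\ge2$. We write $\Rightarrow$ for convergence in law, and $C$ for constants that may change from line to line. We work in the setting of \cite[\S3]{BM23}.

\begin{assumption}
\label{hyp}
The step $X_1$ is aperiodic, integrable and centered. Moreover, $S_n/a_n$ converges in law to a strictly $\alpha$-stable variable, with density $f_\alpha$ and positivity parameter $\varrho\in(0,1)$.
\end{assumption}

\noindent
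Thus $\alpha\in[1,2]$, the sequence $a_n$ is regularly varying with index $1/\alpha$, and $a_n=o(n)$.

\subsection{The standard wetting model}
Let $Z_{n,\lambda}$ be the expectation of $\lambda^{\#\{1\le i\le n:\,S_i=0\}}$ on the event $\{S_1,\dots,S_n\ge0,\ S_n=0\}$, with $Z_{0,\lambda}=1$. We recall some facts from \cite[Ch.~2]{Gia07} and \cite[\S2]{BM23}. For some $c>0$,
\begin{equation}
\label{eq:exc}
f_n^+:=\bP(S_1>0,\dots,S_{n-1}>0,\ S_n=0)\sim \frac{c}{na_n}.
\end{equation}
The critical point is $\lambda_c=1/\sum_nf_n^+$. For $\lambda\ge\lambda_c$, the free energy $\f=\f(\lambda)\geq0$ is the number for which $\bP(\eta=n):=\lambda f_n^+e^{-n\f}$ is a probability. If $v$ is the renewal mass function of $\eta$, then
\begin{equation}
\label{eq:Zstd}
Z_{n,\lambda}=e^{n\f}v(n).
\end{equation}
We set $v(n)=0$ for $n<0$. For $\lambda>\lambda_c$ we have $\f>0$, so $\eta$ has a finite mean $m_\lambda$ and a finite variance. We put $D_\lambda:=\mathrm{Var}(\eta)/m_\lambda^3$.

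\subsection{Wetting in a square well}
Let $a>0$, $h=\lfloor aN\rfloor$ and $H_N=\#\{1\le n\le N:S_n=-h\}$. The partition function is
\[
Z^a_{N,\lambda}:=\bE\big[\lambda^{H_N}\ind_{\{S_1,\dots,S_N\ge-h,\ S_N=0\}}\big]=\bar Z^a_{N,\lambda}+\check Z^a_{N,\lambda},
\]
where $\bar Z$ and $\check Z$ are the contributions of the dry paths ($H_N=0$) and of the wet paths ($H_N\ge1$). Let $\bP^a_{N,\lambda}$ be the associated Gibbs measure and $\check\bP^a_{N,\lambda}:=\bP^a_{N,\lambda}(\,\cdot\mid H_N\ge1)$. For a wet path, $L_N$ and $R_N$ are the first and last times at which $S_n=-h$.

\subsection{Two classical theorems}
The first is Gnedenko's local limit theorem \cite[Thm.~4.2.1]{IL71}. If $W$ is a walk with aperiodic steps and $(W_n-b_n)/c_n$ converges to a stable law with density $g$, then
\begin{equation}
\label{eq:gned}
\sup_{x\in\bbZ}\Big|c_n\bP(W_n=x)-g\Big(\frac{x-b_n}{c_n}\Big)\Big|\to0,\qquad\text{and so}\quad \sup_x\bP(W_n=x)\le \frac C{c_n}.
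\end{equation}
The second is the strong renewal theorem, see \cite{Eri70} for (ii) and \cite[Thm.~1.4]{CD19} for (iii).

\begin{theorem}
\label{th:SRT}
Let $p$ be a probability on $\{1,2,\dots\}$ whose support has greatest common divisor~$1$. Let $\bar p(x)=\sum_{y>x}p(y)$, and let $r$ be the renewal mass function of $p$.
\begin{itemize}
\item[(i)] We have $r(n)\to1/\sum_xxp(x)$.
\item[(ii)] If $\bar p$ is regularly varying with index $-1$, then $r(n)\sim1/\sum_{0\le x<n}\bar p(x)$.
\item[(iii)] Let $\bar p$ be regularly varying with index $-\gamma\in(-1,0)$. The relation $r(n)\sim\frac{\sin\pi\gamma}{\pi}\frac1{n\bar p(n)}$ always holds if $\gamma>\frac12$. If $\gamma\le\frac12$, it holds if and only if
\begin{equation}
\label{eq:CD}
\lim_{\delta\downarrow0}\limsup_{x\to\infty}\ x\,\bar p(x)\sum_{1\le z\le\delta x}\frac{p(x-z)}{z\,\bar p(z)^2}=0 .
\end{equation}
\end{itemize}
\end{theorem}

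\noindent
Condition~\eqref{eq:CD} is satisfied whenever $p(x)=O(\bar p(x)/x)$.

\section{Main results}
\label{sec:results}

\subsection{The tilted walks}
For $t\ge0$ let $\Lambda_\pm(t)=\log\bE[e^{\pm tX_1}]$, and let $t_0^\pm=\sup\{t:\Lambda_\pm(t)<\infty\}$. The saturation points $\lambda_\pm\in[\lambda_c,\infty]$ are defined by $\f(\lambda_\pm)=\Lambda_\pm(t_0^\pm)$, with $\f(\infty)=\Lambda_\pm(\infty)=\infty$. If $t_0^\pm=0$ this gives $\lambda_\pm=\lambda_c$, which differs from the convention of~\cite{BM23}. For $\lambda>\lambda_c$, set
\[
\theta_\pm:=\sup\{t\ge0:\Lambda_\pm(t)\le\f\},\qquad s_\pm:=e^{\Lambda_\pm(\theta_\pm)-\f},\qquad \psi:=\f-a(\theta_-+\theta_+).
\]
The free energy in the well is $\max\{\psi,0\}$, see \cite[Thm.~3.3]{BM23}. The set
\[
\cW:=\{(\lambda,a):\ \lambda>\lambda_c,\ a>0,\ \psi\ge0\}
\]
consists of the localized phase and the first order critical curve.

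The objects below are defined for each sign, and we omit the sign when only one side is involved. Let $W$ be the random walk whose step $\xi$ has law
\[
p(x):=e^{\theta x-\Lambda(\theta)}\,\bP(\pm X_1=x).
\]
Put $\bar p(x)=\bP(\xi>x)$, $\mu=\bE[\xi]\in[0,\infty]$ and
\[
T_h:=\min\{n\ge0:W_n\ge h\},\qquad \tau:=\inf\{n\ge1:W_n\le0\},\qquad \chi:=\bP(\tau=\infty).
\]
There are two cases.
\begin{itemize}
\item If $\lambda\le\lambda_\pm$, then $s=1$ and $\theta,\mu,\chi>0$, and the left tail of $\xi$ is exponentially small. We set $w:=1/\mu$. The mean $\mu$ can be infinite only at $\lambda=\lambda_\pm$, where it is the number $\rho_\pm$ of~\cite{BM23}.
\item If $\lambda>\lambda_\pm$, then $s<1$, $\theta=t_0^\pm$, and $\bE[e^{t\xi}]=\infty$ for all $t>0$. We set $w:=0$.
\end{itemize}
Finally, define
\begin{equation}
\label{eq:defu}
u(h):=\bE\big[s^{T_h}\ind_{\{W_{T_h}=h\}}\big],\qquad \pi_h(n):=\frac{s^n\,\bP(T_h=n,\ W_n=h)}{u(h)},
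\end{equation}
and let $\cL_h$ be a random variable with law $\pi_h$. The sequence $u$ is the renewal mass function of the ladder heights of $W$, killed with probability $1-s$ at each step. We show in Lemma~\ref{lem:basic} that $u(h)=e^{o(h)}$ and $u(h)\to\chi w$.

\subsection{Sharp asymptotics on the whole phase diagram}
Set $\Xi_N:=0$ if $\lambda\le\lambda_c$, and otherwise
\[
\Xi_N:=\frac{\lambda}{m_\lambda}\,u_-(h)\,u_+(h)\,e^{N\f-(\theta_-+\theta_+)h}.
\]

\begin{theorem}
\label{th:main}
Suppose that Assumption~\ref{hyp} holds.

\smallskip
\noindent{\rm(i)} For every $\lambda>0$ and $a>0$, as $N\to\infty$,
\[
Z^a_{N,\lambda}\sim\frac{f_\alpha(0)}{a_N}+\Xi_N .
\]
More precisely, $\bar Z^a_{N,\lambda}\sim f_\alpha(0)/a_N$. If $(\lambda,a)\in\cW$ then $\check Z^a_{N,\lambda}\sim\Xi_N$, and otherwise $\check Z^a_{N,\lambda}=o(1/a_N)$.

\smallskip
\noindent{\rm(ii)} Let $(\lambda,a)\in\cW$. Uniformly in $0<\ell\le r<N$, as $r-\ell\to\infty$,
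\[
\check\bP^a_{N,\lambda}(L_N=\ell,\ R_N=r)=(1+o(1))\,\pi^-_h(\ell)\,\pi^+_h(N-r).
\]
Under $\check\bP^a_{N,\lambda}$, the total variation distance between the law of $(L_N,N-R_N)$ and $\pi_h^-\otimes\pi_h^+$ tends to~$0$. Moreover $\frac1N(L_N,R_N)\to(aw_-,1-aw_+)$ in probability, and $aw_-<1-aw_+$.

\smallskip
\noindent{\rm(iii)} Let $(\lambda,a)\in\cW$. As $n=r-\ell\to\infty$, uniformly for $k-n/m_\lambda=O(\sqrt n)$,
\[
\check\bP^a_{N,\lambda}(H_N=k\mid L_N=\ell,\ R_N=r)\sim\frac1{\sqrt{2\pi D_\lambda n}}\exp\Big(-\frac{(k-n/m_\lambda)^2}{2D_\lambda n}\Big).
\]
\end{theorem}

If $\psi>0$, the dry paths have exponentially small probability, so $\check\bP$ can be replaced by $\bP$. Take now $\lambda=\lambda_-$ with $\rho_-<\infty$. Then \cite[Thm.~3.8]{BM23} places $L_N/N$ near the interval $[0,a/\rho_-]$, all of whose points are maximizers. Part (ii) shows that $L_N/N\to a/\rho_-$, for every step law.

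By (iii), $N^{-1/2}(H_N-(R_N-L_N)/m_\lambda)$ is asymptotically Gaussian and independent of $(L_N,R_N)$. It therefore only remains to describe $u(h)$ and $\pi_h$, one side at a time. In the next three theorems, $h\to\infty$ through all integers. Theorem~\ref{th:main} and its proof hold for any depth $h=aN+O(1)$, so every $h$ is relevant even if $a>1$.

\subsection{Fluctuations up to the saturation point}
Let $\lambda_c<\lambda\le\lambda_\pm$. We fix the following notation when $\xi$ is in the domain of attraction of a stable law of index $\gamma\in(0,2]$. For $\gamma<2$ this means that $\bar p$ is regularly varying with index $-\gamma$, and we choose $c_n$ with $n\bar p(c_n)\to1$. For $\gamma=2$ we choose $c_n\to\infty$ with $c_n^2\sim n\bE[(\xi-\mu)^2\ind_{\{|\xi|\le c_n\}}]$. Let $\mu(x):=\bE[\min(\xi,x)]$ and
\[
b_n:=n\mu\ \text{ if }\gamma>1,\qquad b_n:=n\mu(c_n)\ \text{ if }\gamma=1,\qquad b_n:=0\ \text{ if }\gamma<1 .
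\]
Then $(W_n-b_n)/c_n\Rightarrow Y_\gamma$, a stable variable with density $g_\gamma$, and $Y_2$ is standard normal. For $\gamma\ge1$ we put $n_h:=\min\{n:b_n\ge h\}$ and $d_h:=c_{n_h}/\mu(h)$.

\begin{theorem}
\label{th:finite}
Let $\lambda_c<\lambda\le\lambda_\pm$ and $\mu<\infty$.
\begin{itemize}
\item[(i)] The total variation distance between $\pi_h$ and the law of $T_h$ tends to $0$.
\item[(ii)] There exist $\beta_h\in\mathbb R$ and $\sigma_h>0$ such that $(\cL_h-\beta_h)/\sigma_h$ has a non-constant limit in law if and only if $\xi$ is in the domain of attraction of a stable law. In that case $\gamma\in[1,2]$ and
\begin{equation}
\label{eq:stableLLT}
d_h\,\pi_h(n)=g_\gamma\Big(\frac{n_h-n}{d_h}\Big)+o(1)\qquad\text{uniformly for }n-n_h=O(d_h).
\end{equation}
In particular, $(n_h-\cL_h)/d_h\Rightarrow Y_\gamma$.
\end{itemize}
\end{theorem}

For $\gamma<1$, let $\phi_\gamma(t):=\frac{\pi}{\sin\pi\gamma}\,t^{-1/\gamma}g_\gamma(t^{-1/\gamma})$. Since $\gamma\bE[Y_\gamma^{-\gamma}]=\frac{\sin\pi\gamma}{\pi}$, this is a probability density on $(0,\infty)$. It is the size-biased version of the Mittag-Leffler law of $Y_\gamma^{-\gamma}$.

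\begin{theorem}
\label{th:infinite}
Let $\lambda=\lambda_\pm>\lambda_c$ and $\mu=\infty$.
\begin{itemize}
\item[(i)] If $\bar p$ is regularly varying with index $-1$, then $u(h)\sim\chi/\mu(h)$ and \eqref{eq:stableLLT} holds with $\gamma=1$.
\item[(ii)] For $\gamma>0$, the following are equivalent:
\begin{itemize}
\item[(a)] $\cL_h/\sigma(h)$ has a non-constant limit in law, for some regularly varying $\sigma$ of index $\gamma$;
\item[(b)] $\gamma<1$, $\bar p$ is regularly varying with index $-\gamma$, and either $\gamma>\frac12$ or \eqref{eq:CD} holds.
\end{itemize}
In that case, uniformly for $n\bar p(h)$ in compact subsets of $(0,\infty)$,
\[
u(h)\sim u_0(h):=\frac{\sin\pi\gamma}{\pi}\,\frac{\chi}{h\,\bar p(h)},\qquad \pi_h(n)=\bar p(h)\big(\phi_\gamma(n\bar p(h))+o(1)\big).
\]
\end{itemize}
\end{theorem}

\subsection{The saturated phase}
We call $p$ \emph{locally subexponential} if $p(h)>0$ for all large $h$, and
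\[
p(h+1)\sim p(h),\qquad \bP(W_2=h)\sim2p(h)\qquad\text{as }h\to+\infty .
\]
By dominated convergence, this is the case if $p$ is regularly varying at $+\infty$. Let $\kappa_n:=\sum_{k=0}^{n-1}\bP(\tau>k)$.

\begin{theorem}
\label{th:sat}
Let $\lambda>\lambda_\pm$.
\begin{itemize}
\item[(i)] We always have $\limsup_h\pi_h(1)\ge(1-s)^2$. Hence no affine rescaling of $\cL_h$ converges to a law without atoms.
\item[(ii)] The variable $\cL_h$ converges in law if and only if $p$ is locally subexponential. In that case,
\[
u(h)\sim p(h)\sum_{k\ge1}s^k\kappa_k,\qquad \pi_h(n)\to\frac{s^n\kappa_n}{\sum_{k\ge1}s^k\kappa_k}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
For a general step law, the estimate $\cL_h=o(h)$ cannot be improved. Let $\bP(X_1=x_k)=c\,k^{-2}e^{-x_k}$ along an increasing sequence of positive even integers, with the remaining mass on $\{-1,0\}$ so that $X_1$ is centered. Then $\lambda_+<\infty$. A path from $0$ to $h=x_{k+1}/2$ either has no step larger than $x_k$, or has at least $h$ steps equal to $-1$. Hence $\cL^+_h\ge h/x_k$, and $x_{k+1}$ may be arbitrarily large compared with $x_k$.
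\end{remark}

\subsection{About the Gaussian regime and the critical curve}
We can now say exactly how far the asymptotic formula and the central limit theorem of \cite[Thm.~3.10]{BM23} extend. Write $\{aN\}=aN-\lfloor aN\rfloor$.

\begin{corollary}
\label{cor:range}
Let $(\lambda,a)\in\cW$.
\begin{itemize}
\item[(i)] We have $Z^a_{N,\lambda}\sim C_1e^{N\psi+C_0\{aN\}}$ for some $C_1>0$ and $C_0\in\mathbb R$ if and only if $\lambda\le\min\{\lambda_-,\lambda_+\}$ and $\mu_-,\mu_+<\infty$. One can then take\footnote{These values differ from the ones displayed in the proof in \cite{BM23}. For instance, the weight $\lambda$ of the first contact is absent there, and $C_0$ is written with the rate functions in place of their derivatives.}
\[
C_0=\theta_-+\theta_+,\qquad C_1=\frac{\lambda\,\chi_-\chi_+}{m_\lambda\,\mu_-\mu_+}.
\]
\item[(ii)] We have $(L_N-cN)/\sigma_N\Rightarrow\mathcal N(0,1)$ under $\check\bP^a_{N,\lambda}$, for some $c\in\mathbb R$ and $\sigma_N>0$, if and only if $\lambda\le\lambda_-$ and $\xi_-$ is in the domain of attraction of the normal law. In that case $c=a/\mu_-$ and $\sigma_N^2/N\to a\,\mathrm{Var}(\xi_-)/\mu_-^3\in(0,\infty]$. The same holds for $N-R_N$, with $+$ in place of $-$.
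\end{itemize}
\end{corollary}

\begin{corollary}
\label{cor:crit}
Let $\lambda>\lambda_c$ and $\psi=0$. Then
\[
\frac{\bP^a_{N,\lambda}(H_N\ge1)}{\bP^a_{N,\lambda}(H_N=0)}\sim\frac{\lambda\,e^{(\theta_-+\theta_+)\{aN\}}}{m_\lambda f_\alpha(0)}\;a_N\,u_-(h)\,u_+(h).
\]
If $w_-,w_+>0$, then $\bP^a_{N,\lambda}(H_N\ge1)\to1$. If $\lambda>\min\{\lambda_-,\lambda_+\}$, then $\bP^a_{N,\lambda}(H_N\ge1)\to0$ in the Ces\`aro sense.
\end{corollary}

\begin{example}
Let $\bP(X_1=x)=c\,(1+|x|)^{-\nu}e^{-|x|}$ with $\nu>1$, as in \cite[Ex.~3.4]{BM23}. Then $\lambda_*:=\lambda_\pm$ is finite, and $p(x)\sim c'x^{-\nu}$ for $\lambda\ge\lambda_*$. On $\cW$ we obtain the following.
\begin{center}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|l|}
\hline
 & order of $e^{-N\psi}\check Z^a_{N,\lambda}$ & order of $L_N$ & fluctuations of $L_N$\\
\hline
$\lambda=\lambda_*$, $\nu>3$ & $1$ & $N$ & $N^{1/2}$, Gaussian\\
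$\lambda=\lambda_*$, $\nu=3$ & $1$ & $N$ & $(N\log N)^{1/2}$, Gaussian\\
$\lambda=\lambda_*$, $2<\nu<3$ & $1$ & $N$ & $N^{1/(\nu-1)}$, stable\\
$\lambda=\lambda_*$, $\nu=2$ & $(\log N)^{-2}$ & $N/\log N$ & $N/(\log N)^2$, stable\\
$\lambda=\lambda_*$, $1<\nu<2$ & $N^{2\nu-4}$ & $N^{\nu-1}$ & $N^{\nu-1}$, density $\phi_{\nu-1}$\\
$\lambda>\lambda_*$ & $N^{-2\nu}$ & $1$ & $1$, discrete\\
\hline
\end{tabular}
\smallskip
\end{center}
The dry term has order $N^{-1/2}$. Hence the critical curve is wet for $\lambda<\lambda_*$ and dry for $\lambda>\lambda_*$. At $\lambda_*$ it is wet if $\nu>7/4$ and dry if $\nu<7/4$. If $\nu=7/4$, both phases have probability bounded away from $0$.
\end{example}

\section{Some related results and open questions}
\label{sec:comments}

\subsection{Saturation in other models}
Saturation was analyzed for killed walks and spin systems by Aoun, Ioffe, Ott and Velenik~\cite{AIOV21}. Asymptotics of two-point functions beyond and at saturation are given in \cite{AOV23} and \cite{AK23}, under regularity assumptions on the couplings; see also \cite[\S3.5]{LS26}.

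\subsection{Conditioned random sums}
For positive steps, $\pi_h$ is the law of the number of terms of a random sum conditioned on its value. For regularly varying weights, the stable, Mittag-Leffler and discrete regimes are known in that setting, see \cite{Stu24} and its references. The sufficiency part of Theorem~\ref{th:sat}(ii) is the one-big-jump principle of \cite{CNW73,AFK03}, adapted to two-sided steps with a positivity constraint. The converse statements of \cite{AFK03} assume a long-tail condition such as $p(h+1)\sim p(h)$, whereas we derive it. The necessity part of Theorem~\ref{th:finite}(ii) adapts the usual inversion for renewal counting processes, see \cite{GINR09}. That of Theorem~\ref{th:infinite}(ii) is in the spirit of the converse theorem of Darling and Kac~\cite{DK57}.

\subsection{What remains open}
Theorem~\ref{th:main} has no exceptional case, but our list of the scaling limits of $\pi_h$ is not exhaustive. At $\lambda=\lambda_\pm$ with $\mu=\infty$, we do not treat slowly varying tails, and we prove necessity only for regularly varying scalings of positive index without centering. For $\lambda>\lambda_\pm$, we do not exclude that a law which is not locally subexponential gives a limit with atoms after rescaling. Like \cite[Thm.~3.10]{BM23}, our results concern integer-valued steps.

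\section{The tilted walk: notation and preliminary estimates}
\label{sec:prelim}

Fix $\lambda>\lambda_c$ and a sign. Let $q(n,x):=\bP(\tau>n,W_n=x)$ for $n\ge0$, and $q(n,x):=0$ for $n<0$. Reversing the order of the steps gives, for $h\ge0$,
\[
q(n,h)=\bP(T_h=n,\ W_n=h),\qquad\text{so that}\qquad u(h)=\sum_ns^nq(n,h)\le\sum_nq(n,h)\le1 .
\]
Thus $q$ is the renewal mass function of the ladder pair $(T_1,\cH)$, where $\cH:=W_{T_1}$. If $s=1$, duality and Wald's identity give $\bE[T_1]=1/\chi$ and $\bE[\cH]=\mu/\chi$, see \cite[XII.2]{Fel71}.

\begin{lemma}
\label{lem:basic}
{\rm(i)} For each $y\in\bbZ$ there is $\epsilon_y>0$ such that $u(h+y)\ge \epsilon_yu(h)$ whenever $h\ge0$ and $h+y\ge1$. Moreover, $u$ is positive and $u(h)=e^{o(h)}$.

\noindent{\rm(ii)} We have $u(h)\to\chi w$. If $s<1$, then $\sum_hu(h)<\infty$.

\noindent{\rm(iii)} We have $\cL_h/h\to w$ in probability.

\noindent{\rm(iv)} Either $w=0$, or $w\f<\theta$.
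\end{lemma}

\begin{proof}
(i) The steps are aperiodic and take both signs, so $y$ is a finite sum of possible steps. Arranged in decreasing order, they form a path from $h$ to $h+y$ that is positive after time $0$. Appending this path proves the first claim, and $u>0$ because $u(0)=1$.

The sequence $u$ is supermultiplicative. By Fekete's lemma, $u(h)^{1/h}\to r\le1$ and $u(h)\le r^h$. If $s=1$ then $\sum_hu(h)=\infty$, so $r=1$. If $s<1$ then $u(h)\ge sp(h)$ and $p$ has no positive exponential moment, so again $r=1$.

(ii) If $s=1$, this is Theorem~\ref{th:SRT}(i) for $\cH$. If $s<1$, then $\sum_hu(h)\le\sum_ns^n$.

(iii) Let $\gep>0$ and $n=\lfloor(w+\gep)h\rfloor$. We have
\[
u(h)\,\bP(\cL_h>n)\le s^n\,\bP(W_n<h).
\]
The right-hand side is exponentially small in $h$. This is clear if $s<1$. If $s=1$ it follows from Chernoff's bound, because $\bE[e^{-\theta\xi}]<\infty$ and $\lim h/n<\mu$. Since $u(h)=e^{o(h)}$, we get $\bP(\cL_h>n)\to0$. This suffices if $w=0$. If $w>0$, then $\cL_h$ is $T_h$ conditioned on an event of probability $u(h)\to\chi w>0$, and $T_h/h\to w$ almost surely.

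(iv) If $w>0$, Jensen's inequality gives $e^{-\f}=\bE[e^{-\theta\xi}]>e^{-\theta\mu}$.
\end{proof}

\begin{lemma}
\label{lem:shift}
For fixed $k\ge0$ and $y\in\bbZ$, we have $\sum_n|q(n,h)-q(n-k,h-y)|\to0$ as $h\to\infty$.
\end{lemma}

\begin{proof}
Fix $j>k$. The Markov property at time $j$ and the bound $\sum_nq(n,\cdot)\le1$ give
\[
\sum_n\Big|q(n,h)-\sum_x\bP(W_j=x)\,q(n-j,h-x)\Big|\le2\,\bP(T_h\le j)\xrightarrow{h\to\infty}0 .
\]
Apply this also with $(h-y,j-k)$ in place of $(h,j)$. The upper limit of the sum in the lemma is then at most $\sum_x|\bP(W_j=x)-\bP(y+W_{j-k}=x)|$. For aperiodic steps, the total variation distance between $W_i$ and $W_i+z$ vanishes as $i\to\infty$, for each $z$ (Ornstein's coupling, see \cite[Ch.~III]{Lin92}). Conditioning on the last $k$ steps of $W_j$, we see that our bound tends to $0$ as $j\to\infty$.
\end{proof}

\begin{lemma}
\label{lem:LLT}
If $s=1$ and $\xi$ is in the domain of attraction of a stable law of index $\gamma$, then
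\[
\sup_{x\in\bbZ}\Big|c_n\,q(n,x)-\chi\,g_\gamma\Big(\frac{x-b_n}{c_n}\Big)\Big|\xrightarrow{n\to\infty}0 .
\]
\end{lemma}

\begin{proof}
Fix $K$. We have $c_{n-K}\sim c_n$ and $b_n-b_{n-K}=o(c_n)$, and $g_\gamma$ is continuous and vanishes at infinity. Conditioning on the first $K$ steps, \eqref{eq:gned} and dominated convergence give
\[
c_n\bP(\tau>K,\ W_n=x)=\bP(\tau>K)\,g_\gamma\Big(\frac{x-b_n}{c_n}\Big)+o(1),\quad\text{uniformly in }x.
\]
Next, split $W$ into the two independent walks made of its odd and of its even steps. If $K<\tau\le n$, one of them is non-positive after at least $K/2$ of its own steps. Condition on that walk and apply \eqref{eq:gned} to the other one. We obtain
\[
c_n\bP(K<\tau\le n,\ W_n=x)\le C\,\bP\Big(\inf_{j\ge K/2}W_j\le0\Big).
\]
Since $W_j\to+\infty$ almost surely, we conclude by letting $K\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

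\subsection{The dry paths}
The asymptotics of $\bar Z^a_{N,\lambda}$ are in \cite[Lem.~7.1]{BM23}, and here is a short argument. Splitting $S$ into odd and even steps as above,
\[
0\le\bP(S_N=0)-\bar Z^a_{N,\lambda}\le\frac C{a_N}\,\bP\Big(\min_{n\le N}S_n\le-h/2\Big)=o(1/a_N)
\]
by the strong law of large numbers. By \eqref{eq:gned}, $\bar Z^a_{N,\lambda}\sim f_\alpha(0)/a_N$.

\subsection{The wet paths for $\lambda>\lambda_c$}
Let $Q_\pm(n,h):=\bP(\pm S_1>0,\dots,\pm S_n>0,\ \pm S_n=h)$. Cut a wet path at $L_N=\ell$ and $R_N=r$, and reverse the steps of its first piece. The total weight of such paths is
\begin{equation}
\label{eq:decomp}
\check Z_{\ell,r}=\lambda\,Q_-(\ell,h)\,Z_{r-\ell,\lambda}\,Q_+(N-r,h).
\end{equation}
By the definition of the tilted walks,
\[
e^{-n\f}Q_\pm(n,h)=e^{-\theta_\pm h}s_\pm^n\,q_\pm(n,h)=e^{-\theta_\pm h}\,u_\pm(h)\,\pi_h^\pm(n).
\]
Together with \eqref{eq:Zstd}, this gives the exact identities
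\begin{equation}
\label{eq:exact}
\check Z_{\ell,r}=\Xi_N\;\pi_h^-(\ell)\,\pi_h^+(N-r)\;m_\lambda v(r-\ell),\qquad \check Z^a_{N,\lambda}=\Xi_N\,\bE\big[m_\lambda v(\Delta_N)\big],
\end{equation}
where $\Delta_N:=N-\cL_h^--\cL_h^+$, with $\cL^-_h$ and $\cL_h^+$ independent. If $\psi<0$, both $\Xi_N$ and $\check Z^a_{N,\lambda}$ are exponentially small, because $u_\pm,v\le1$.

Suppose that $\psi\ge0$. By Lemma~\ref{lem:basic}(iv), either $w_-=w_+=0$, or
\[
a(w_-+w_+)<a(\theta_-+\theta_+)/\f\le1 .
\]
By Lemma~\ref{lem:basic}(iii), $\Delta_N/N\to1-a(w_-+w_+)>0$ in probability. The sequence $m_\lambda v(n)$ is bounded and tends to $1$, so $m_\lambda v(\Delta_N)\to1$ in $L^1$. Hence $\check Z^a_{N,\lambda}\sim\Xi_N$. By \eqref{eq:exact}, the law of $(L_N,N-R_N)$ under $\check\bP^a_{N,\lambda}$ has density $v(\Delta_N)/\bE[v(\Delta_N)]$ with respect to $\pi^-_h\otimes\pi_h^+$. This proves (ii).

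Finally, the conditional probability in (iii) equals $\bP(\eta_1+\dots+\eta_{k-1}=n)/v(n)$, where the $\eta_i$ are independent copies of $\eta$. By \eqref{eq:exc}, $\eta$ is aperiodic. So (iii) follows from \eqref{eq:gned} and $v(n)\to1/m_\lambda$.

\subsection{The wet paths for $\lambda\le\lambda_c$}
It remains to show that $\check Z^a_{N,\lambda}=o(1/a_N)$. By monotonicity we may take $\lambda=\lambda_c$. Then \eqref{eq:exc} and Theorem~\ref{th:SRT} give $Z_{n,\lambda_c}=v(n)\le Ca_n/n$ for $n\geq 1$.

Let $A_\pm(n):=\bP(\pm S_1>0,\dots,\pm S_n>0)$. These sequences are regularly varying with indices $\varrho_\pm-1$, where $\varrho_+=\varrho$ and $\varrho_-=1-\varrho$, see~\cite{Rog71}. The product $A_-(k)A_+(N-k)$ is the probability that $S_0,\dots,S_N$ has a unique minimum, located at $k$. Therefore
\begin{equation}
\label{eq:AA}
N\,A_-(N)A_+(N)\le\sum_{k=0}^NA_-(k)A_+(N-k)\le1 .
\end{equation}
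Fix $\beta$ with $\max\{\varrho_-,\varrho_+\}<\beta<1$. Since $\beta<\alpha$, we have $\bE|S_n|^\beta\le Ca_n^\beta$, see \cite[Lem.~5.2.2]{IL71}. We also use that $\sum_{k\le n}x_ky_{n-k}\le Cnx_ny_n$ for positive regularly varying sequences with indices larger than $-1$.

Let $\nu_k$ be the restriction to $(0,\infty)$ of the law of $S_k$. The Spitzer--Baxter identity \cite[XVIII.3]{Fel71} states that
\[
Q_+(n,\cdot)=\sum_{j\ge1}\frac1{j!}\sum_{k_1+\dots+k_j=n}\frac{\nu_{k_1}*\dots*\nu_{k_j}}{k_1\cdots k_j}.
\]
Since $x\mapsto x^\beta$ is subadditive, it follows that
\begin{equation}
\label{eq:frac}
\sum_xx^\beta Q_+(n,x)\le\sum_{k=1}^n\frac{\bE|S_k|^\beta}{k}\,A_+(n-k)\le Ca_n^\beta A_+(n),
\end{equation}
and similarly for $Q_-$. We claim that, for all $n,h\ge1$,
\begin{equation}
\label{eq:Qbound}
Q_\pm(n,h)\le C\,\frac{A_\pm(n)}{a_n}\Big(\frac{a_n}h\Big)^\beta .
\end{equation}
For $n\le2$ this is Markov's inequality. For $n\geq3$, cut the path into three blocks of nearly equal lengths. One of them has an increment of at least $h/3$.
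\begin{itemize}
\item If it is the first block, we bound that block by \eqref{eq:frac} and Markov's inequality, and the rest of the path by \eqref{eq:gned}.
\item Otherwise, the first block contributes $CA_\pm(n)$, the block with the large increment contributes $C(a_n/h)^\beta$, and the remaining block contributes $C/a_n$ by \eqref{eq:gned}.
\end{itemize}
This proves \eqref{eq:Qbound}. As a function of $n$, its right-hand side has index $\varrho_\pm-1-(1-\beta)/\alpha>-1$. We can thus sum \eqref{eq:decomp} with the convolution bound, and then use \eqref{eq:AA}:
\[
\check Z^a_{N,\lambda_c}\le CN^2\,\frac{A_-(N)A_+(N)}{a_N^2}\Big(\frac{a_N}h\Big)^{2\beta}\frac{a_N}N\le\frac C{a_N}\Big(\frac{a_N}h\Big)^{2\beta}=o(1/a_N).
\]
This completes the proof of Theorem~\ref{th:main}. \qed

\section{Proof of Theorems~\ref{th:finite} and~\ref{th:infinite}}

Throughout this section $s=1$. Let $V(y):=\sum_{n\ge0}\bP(T_1>n,W_n=-y)$ for $y\ge0$. Then $V(0)\ge1$, $\sum_yV(y)=\bE[T_1]=1/\chi$, and
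\begin{equation}
\label{eq:ladder}
\bP(\cH=x)=\sum_{y\ge0}V(y)\,p(x+y),\qquad x\ge1 .
\end{equation}
Hence $\bar p(x+K)\sum_{y\le K}V(y)\le\bP(\cH>x)\le\bar p(x)/\chi$ for every $K$. It follows that
\begin{equation}
\label{eq:tails}
\bP(\cH>x)\sim\bar p(x)/\chi\quad\text{as soon as one of the two sides is regularly varying.}
\end{equation}

\subsection{Proof of Theorem~\ref{th:finite}, part (i)}
Decomposing according to the last ladder point below $h$,
\[
\bP(T_h=n)=\sum_{k,y\ge1}\bP(T_1=k,\ \cH\ge y)\,q(n-k,h-y).
\]
The coefficients have total mass $\bE[\cH]=\mu/\chi<\infty$. Lemma~\ref{lem:shift} and dominated convergence give $\sum_n|\bP(T_h=n)-\frac\mu\chi q(n,h)|\to0$. Since $u(h)\to\chi/\mu$, the claim follows. \qed

\subsection{The local limit theorem for $\gamma\ge1$}
We prove \eqref{eq:stableLLT}, for finite and infinite mean at once. We have $u(h)\sim\chi/\mu(h)$, by Lemma~\ref{lem:basic}(ii) if $\mu<\infty$, and by \eqref{eq:tails} and Theorem~\ref{th:SRT}(ii) if $\mu=\infty$. In view of Lemma~\ref{lem:LLT}, it suffices to check that for $n=n_h+td_h$ with $t$ bounded,
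\begin{equation}
\label{eq:window}
c_n\sim c_{n_h},\qquad h-b_n=(-t+o(1))\,c_{n_h}.
\end{equation}
This is immediate if $\gamma>1$. For $\gamma=1$ we argue as in~\cite{Ber19}. The function $x\bar p(x)$ is slowly varying. It is $o(\mu(x))$, by \cite[Prop.~1.5.9a]{BGT87} if $\mu=\infty$ and trivially otherwise. Hence $B_n:=b_n/c_n\sim\mu(c_n)/(c_n\bar p(c_n))\to\infty$. By Potter's bounds,
\[
0\le\mu(b_n)-\mu(c_n)=\int_{c_n}^{b_n}\bar p(x)\,dx\le C\,c_n\bar p(c_n)B_n^{1/2}=o(\mu(c_n)).
\]
If $n'\sim n$, then $c_{n'}\sim c_n$ and $n|\mu(c_{n'})-\mu(c_n)|=o(c_n)$, so that
\[
b_{n'}-b_n=(n'-n)\,\mu(c_n)+o(c_n).
\]
Taking $(n,n')=(n_h,n_h-1)$ shows that $b_{n_h}=h+o(c_{n_h})$. Therefore $\mu(h)\sim\mu(c_{n_h})$ and $d_h/n_h\sim1/B_{n_h}\to0$, and the last display gives \eqref{eq:window}. Since $d_h\to\infty$, the convergence in law follows from \eqref{eq:stableLLT} by summation.

This proves Theorem~\ref{th:infinite}(i) and the sufficiency in Theorem~\ref{th:finite}(ii). \qed

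\subsection{Necessity in Theorem~\ref{th:finite}, part (ii)}
\label{sec:nec}
Suppose that $(\cL_h-\beta_h)/\sigma_h\Rightarrow Y$, with $Y$ non-constant. By part (i), the same holds for $T_h$. Since $T_h/h\to1/\mu$, we have $\beta_h\sim h/\mu$ and $\sigma_h=o(h)$. Lemma~\ref{lem:shift} with $(k,y)=(1,0)$ gives $\max_n\pi_h(n)\to0$, so $\sigma_h\to\infty$.

The overshoots $W_{T_h}-h$ are tight because $\bE[\cH]<\infty$. The strong Markov property and the law of large numbers then give, for any integers $k_h=O(\sigma_h)$,
\begin{equation}
\label{eq:incr}
\sigma_h^{-1}\big(T_{h+k_h}-T_h-k_h/\mu\big)\to0\quad\text{in probability.}
\end{equation}
With $k_h=-1$, the convergence of types theorem yields $\beta_h-\beta_{h-1}=o(\sigma_h)$. Given $n$, let $h=h(n)$ be the first integer with $\beta_h\ge n$. Then $\beta_h=n+o(\sigma_h)$. Let $M_n=\max_{j\le n}W_j$. By \eqref{eq:incr}, whenever $\bP(Y=-x)=0$,
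\[
\bP(M_n\ge h+x\mu\sigma_h)=\bP\big(T_{h+\lceil x\mu\sigma_h\rceil}\le n\big)\xrightarrow{n\to\infty}\bP(Y+x\le0).
\]
The difference $M_n-W_n$ has the law of $-\min_{j\le n}W_j$, which is tight. Hence $(W_n-h(n))/(\mu\sigma_{h(n)})\Rightarrow-Y$. So $-Y$ is stable and $\xi$ is in its domain of attraction. \qed

\subsection{Proof of Theorem~\ref{th:infinite}, part (ii)}

\subsubsection*{Step 1: regularly varying tails}
Suppose that $\bar p$ is regularly varying with index $-\gamma\in(-1,0)$. If $t=n\bar p(h)$ stays in a compact subset of $(0,\infty)$, then $c_n\sim t^{1/\gamma}h$, and Lemma~\ref{lem:LLT} gives
\begin{equation}
\label{eq:ML}
\pi_h(n)=\frac{u_0(h)}{u(h)}\,\bar p(h)\,\big(\phi_\gamma(t)+o(1)\big).
\end{equation}
Let $J(\delta,x)$ be the sum in \eqref{eq:CD}, and let $J_\cH(\delta,x)$ be the same sum for the law of $\cH$. By \eqref{eq:ladder} and \eqref{eq:tails}, for $\delta<1$,
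\[
C^{-1}J(\delta,x)\le J_\cH(\delta,x)\le C\sum_{y\ge0}V(y)\,J(\delta,x+y).
\]
Moreover $x\bar p(x)\le C(x+y)\bar p(x+y)$ for $y\geq0$, because $\gamma<1$. So \eqref{eq:CD} holds for $\cH$ if and only if it holds for $p$. By Theorem~\ref{th:SRT}(iii),
\begin{equation}
\label{eq:iffSRT}
u\sim u_0\quad\Longleftrightarrow\quad\gamma>\tfrac12\ \text{ or \eqref{eq:CD} holds}.
\end{equation}
Together with \eqref{eq:ML}, this shows that (b) implies the stated asymptotics, and (a) with $\sigma=1/\bar p$.

\subsubsection*{Step 2: randomizing the depth}
Assume now that $\cL_h/\sigma(h)\Rightarrow Y$ as in (a). We may take $\sigma$ to be a continuous increasing bijection of $[0,\infty)$. For $z>0$ let
\[
U(z):=\sum_{h\ge0}u(h)e^{-zh}=\frac1{1-\bE[e^{-z\cH}]},
\]
and let $(\mathbf n,\mathbf h)$ have law $q(n,h)e^{-zh}/U(z)$. Let $z\downarrow0$, so that $U(z)\to\infty$ and $\mathbf h\to\infty$ in probability. Since $\bE[T_1]=1/\chi$, for $t\geq0$,
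\[
\bE\big[e^{-t\mathbf n/U(z)}\big]=\frac{1-\bE[e^{-z\cH}]}{1-\bE[e^{-z\cH-tT_1/U(z)}]}\to\frac1{1+t/\chi}.
\]
Given $\mathbf h$, the law of $\mathbf n$ is $\pi_{\mathbf h}$. So $\mathbf n/\sigma(\mathbf h)\Rightarrow Y$, asymptotically independently of $\mathbf h$.

Let $E\in[0,\infty]$ be a subsequential limit in law of $\sigma(\mathbf h)/U(z)$, taken independent of $Y$. As $\bP(Y>0)>0$ and $\mathbf n/U(z)$ is tight, $E$ is finite. The product $EY$ is then exponential with mean $1/\chi$. In particular $E,Y>0$ almost surely, and
\begin{equation}
\label{eq:mellin}
\bE[E^{it}]\;\bE[Y^{it}]=\chi^{-it}\,\Gamma(1+it)\neq0\qquad\text{for all }t\in\mathbb R.
\end{equation}
This determines the law of $E$. Hence $\sigma(\mathbf h)/U(z)\Rightarrow E$ as $z\downarrow0$.

\subsubsection*{Step 3: regular variation of $U$}
Define $y(z)$ by $\sigma(1/y(z))=U(z)$. The function $y$ is continuous and increasing, with $y(0+)=0$. By Step 2, $y(z)\mathbf h\Rightarrow E^{1/\gamma}$. Therefore
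\[
\frac{U(z+y(z))}{U(z)}=\bE\big[e^{-y(z)\mathbf h}\big]
\]
has a limit in $(0,1)$, which means that $y(z+y(z))/y(z)\to R$ for some $R\in(1,\infty)$. Set $z_0=z$ and define $z_k$ by $z_k+y(z_k)=z_{k-1}$. Then $z_k\downarrow0$ as $k\to\infty$. As $z\downarrow0$, we have $y(z_{k-1})/y(z_k)\to R$ uniformly in $k$. Thus
\[
z=\sum_{k\ge1}y(z_k)\sim\frac{y(z)}{R-1},\qquad\text{and so}\qquad U(z)\sim(R-1)^{-\gamma}\sigma(1/z).
\]
Since $1/U$ is concave, $\gamma\le1$. If $\gamma=1$, then $\bE[e^{-tz\mathbf h}]=U((1+t)z)/U(z)\to1/(1+t)$. In that case $E$ is exponential, and \eqref{eq:mellin} forces $Y$ to be constant, which is excluded. Hence $\gamma<1$.

Karamata's Tauberian theorem \cite[Cor.~8.1.7]{BGT87} and \eqref{eq:tails} now give $\bar p(x)\sim c/\sigma(x)$ for some $c>0$. So Step 1 applies, and $\bar p(h)\cL_h\Rightarrow cY$, a variable with values in $(0,\infty)$. By \eqref{eq:ML}, the ratio $u_0/u$ converges, and its limit is $1$ because $\phi_\gamma$ has mass $1$. Now \eqref{eq:iffSRT} gives (b). \qed

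\section{Proof of Theorem~\ref{th:sat}}

Throughout this section $s<1$, and $\xi$ has no positive exponential moment. We will use the recursion
\begin{equation}
\label{eq:rec}
q(1,h)=p(h),\qquad q(n+1,h)=\sum_{z\ge1}q(n,z)\,p(h-z)\qquad(n,h\ge1).
\end{equation}

\subsection{A lower limit estimate and part (i)}
The next lemma is a variant of a result of Rudin~\cite{Rud73} and of Foss and Korshunov~\cite[\S3]{FK07}, and we follow their method.

\begin{lemma}
\label{lem:rudin}
Let $(e_n)_{n\geq1}$ be non-negative and decay exponentially. Then, along the integers $h$ with $p(h)>0$,
\[
\liminf_{h\to\infty}\ \sum_{n\ge1}e_n\frac{q(n,h)}{p(h)}\le\sum_{n\ge1}ne_n .
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$. For $M\ge1$ let $\varphi_M(x)=\exp(\gep_M\min\{x^+,M\})$, with $\gep_M$ chosen so that $\bE[\varphi_M(\xi)]=1+\delta$. Since $\xi$ has no positive exponential moment, $\gep_M\to0$. So the probability measures $\omega_M(h)=\delta^{-1}(\varphi_M(h)-1)p(h)$ on $\{1,2,\dots\}$ escape to infinity as $M\to\infty$. As $\varphi_M$ is submultiplicative,
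\[
\sum_{h:\,p(h)>0}\omega_M(h)\frac{q(n,h)}{p(h)}\le\frac{\bE[\varphi_M(W_n)]-1}\delta\le\frac{(1+\delta)^n-1}\delta .
\]
The lower limit is thus at most $\delta^{-1}\sum_ne_n((1+\delta)^n-1)$, and we let $\delta\downarrow0$.
\end{proof}

With $e_n=s^n$ we get $\liminf u(h)/p(h)\le s/(1-s)^2$. Since $\pi_h(1)=sp(h)/u(h)$, part (i) follows.

\subsection{Sufficiency in part (ii)}
We first note that if $p(h+1)\sim p(h)$, then
\begin{equation}
\label{eq:equiv}
\bP(W_2=h)\sim2p(h)\quad\Longleftrightarrow\quad q(2,h)\sim(1+\bar p(0))\,p(h).
\end{equation}
Indeed, let $\Sigma_1=\sum_{0<z<h}p(z)p(h-z)$ and $\Sigma_2=\sum_{z\le0}p(z)p(h-z)$. Then $\bP(W_2=h)=\Sigma_1+2\Sigma_2$ and $q(2,h)=\Sigma_1+\Sigma_2$. By Fatou's lemma, $\liminf\Sigma_1/p(h)\ge2\bar p(0)$ and $\liminf\Sigma_2/p(h)\ge1-\bar p(0)$. Each side of \eqref{eq:equiv} says that both ratios converge to these lower bounds.

Suppose that $p$ is locally subexponential. By \eqref{eq:equiv}, for every $K\geq 0$,
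\begin{equation}
\label{eq:far}
\sum_{z>K}p(z)\,p(h-z)\sim(1+\bar p(K))\,p(h).
\end{equation}
We show by induction that $q(n,h)\sim\kappa_np(h)$. This holds for $n=1$. If it holds for $n$, split the sum in \eqref{eq:rec} at $K$, and let $h\to\infty$ and then $K\to\infty$. We get $q(n+1,h)/p(h)\to\bP(\tau>n)+\kappa_n=\kappa_{n+1}$.

To sum over $n$, choose $\gep>0$ with $s(1+\gep)<1$. Choose $K$ such that $\bar p(K)<\gep$ and $p>0$ on $(K,\infty)$. Let $\bar\kappa_n=\sup_{h>K}q(n,h)/p(h)$. By \eqref{eq:rec} and \eqref{eq:far}, there is $h_0$, independent of $n$, such that
\[
q(n+1,h)\le\max_{1\le z\le K}p(h-z)+(1+\gep)\bar\kappa_n\,p(h)\le\big(2+(1+\gep)\bar\kappa_n\big)p(h)\qquad\text{for }h\ge h_0 .
\]
For $K<h<h_0$ we use $q\le1$. Thus $\bar\kappa_{n+1}\le C+(1+\gep)\bar\kappa_n$, and so $\bar\kappa_n\le C(1+\gep)^n$. Dominated convergence now gives the asymptotics of $u(h)$, and hence those of $\pi_h$. \qed

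\subsection{Necessity in part (ii)}
Suppose that $\pi_h(n)$ converges for every $n$. By part (i), $\lim\pi_h(1)>0$. So $p(h)\sim cu(h)$ for some $c>0$, and the limits
\[
k_n:=\lim_{h\to\infty}\frac{q(n,h)}{p(h)}
\]
exist. Lemma~\ref{lem:rudin} gives $k_n\le n$. By Lemma~\ref{lem:basic}(i), $p(h)$ is eventually positive and $p(h)=e^{o(h)}$. By the same lemma, $p(h+x)/p(h)$ stays away from $0$ and $\infty$ as $h\to\infty$, for each $x\in\bbZ$.

\subsubsection*{Step 1: the sequence $k_n$ is unbounded}
Summing over $h$, we have $k_n=\lim_h\bP(\tau>n,W_n\ge h)/\bP(\xi\ge h)$. Let $\xi_i$ be the steps of $W$. For $0\le j<n$, the events
\[
\big\{\tau>j,\ \ \xi_{j+1}\ge h,\ \ W_n\ge W_{j+1},\ \ |\xi_i|<h/n\text{ for all }i\le n,\ i\ne j+1\big\}
\]
are disjoint and contained in $\{\tau>n,W_n\ge h\}$. Hence
\[
k_n\ge\sum_{j<n}\bP(\tau>j)\,\bP(W_{n-j-1}\ge0).
\]
The probabilities $\bP(W_i\ge0)$ are positive. They tend to $1$ if $\theta>0$, and to $\varrho$ or $1-\varrho$ if $\theta=0$. Also $\bE[\tau]=\infty$, because $W$ does not drift to $-\infty$. So $k_n\to\infty$.

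\subsubsection*{Step 2: an equation for the local limits of $p$}
Every sequence tending to infinity has a subsequence $(h_j)$ along which
\[
G(x):=\lim_j\frac{p(h_j+x)}{p(h_j)}\in(0,\infty)
\]
exists for all $x\in\bbZ$. By \eqref{eq:rec} with $n=1$, the following double limit exists and is finite:
\[
\Phi(x):=\lim_{K\to\infty}\ \lim_{j\to\infty}\ \frac1{p(h_j)}\sum_{z>K}p(z)\,p(h_j+x-z).
\]
Keeping only the terms in which $h_j+x-z$ is bounded, we see that $\Phi\ge p*G$. Since $q(n,z)/p(z)\to k_n$ as $z\to\infty$, splitting \eqref{eq:rec} at $K$ gives, for all $n\ge1$,
\begin{equation}
\label{eq:kn}
k_{n+1}G(x)=\sum_{z\ge1}q(n,z)\,G(x-z)+k_n\Phi(x).
\end{equation}
If $\Phi(x)>G(x)$ for some $x$, then $k_n$ grows exponentially, which contradicts $k_n\le n$. Hence $p*G\le\Phi\le G$. The sum in \eqref{eq:kn} is therefore at most $(p^{*n}*G)(x)\le G(x)$, and
\[
k_{n+1}\le1+k_n\,\Phi(x)/G(x).
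\]
If $\Phi(x)<G(x)$ for some $x$, then $k_n$ is bounded, which contradicts Step 1. So $\Phi=G$. Since $k_1=1$, \eqref{eq:kn} with $n=1$ becomes
\begin{equation}
\label{eq:deny}
(k_2-1)\,G(x)=\sum_{z\ge1}p(z)\,G(x-z)\qquad\text{for all }x\in\bbZ .
\end{equation}
In particular $k_2>1$.

\subsubsection*{Step 3: conclusion}
Equation \eqref{eq:deny} is of Choquet--Deny type, and we use the usual maximum principle. Let $r\in(0,\infty)$ be either the upper or the lower limit of $p(h+1)/p(h)$. Choose $(h_j)$ in Step 2 so that $G(1)=r$. The function $\widetilde G(x)=G(x+1)-rG(x)$ has constant sign, solves \eqref{eq:deny}, and vanishes at $0$. So it vanishes at $-z$ whenever $z\ge1$ and $p(z)>0$, hence on a half-line $(-\infty,-z_0]$. By \eqref{eq:deny} and induction on $x$, it vanishes everywhere. Thus $G(x)=r^x$ and
\[
\sum_{z\ge1}p(z)\,r^{-z}=k_2-1 .
\]
This equation has at most one solution, so $p(h+1)/p(h)$ converges. Its limit is $1$ because $p(h)=e^{o(h)}$. Then $k_2=1+\bar p(0)$, and \eqref{eq:equiv} shows that $p$ is locally subexponential. \qed

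\section{Proof of Corollaries~\ref{cor:range} and~\ref{cor:crit}}
\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
We have $N\f-(\theta_-+\theta_+)h=N\psi+(\theta_-+\theta_+)\{aN\}$. By Theorem~\ref{th:main}(i) and Lemma~\ref{lem:basic}(ii),
\[
e^{-N\psi-(\theta_-+\theta_+)\{aN\}}Z^a_{N,\lambda}\to\frac\lambda{m_\lambda}\,\chi_-w_-\,\chi_+w_+ .
\]
The limit is positive exactly when $w_-,w_+>0$. This proves (i).

For (ii), Theorem~\ref{th:main}(ii) allows us to replace $L_N$ by $\cL^-_h$. If the Gaussian limit holds, then $\bP(\cL_h^-\le cN)\to\frac12$. This forces $c=aw_-$ by Lemma~\ref{lem:basic}(iii), and $c>0$ because $\cL^-_h\ge1$. So $\lambda\le\lambda_-$ and $\mu_-<\infty$. By Lemma~\ref{lem:shift}, the convergence extends from the depths $\lfloor aN\rfloor$, which have bounded gaps, to all depths. Section~\ref{sec:nec} then shows that $\xi_-$ is attracted to the normal law.

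The converse follows from \eqref{eq:stableLLT}, since $n_h=aN/\mu_-+O(1)$. Finally $\sigma_N\sim d_h$ by convergence of types, and $c_n^2/n\to\mathrm{Var}(\xi_-)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crit}]
The equivalence is Theorem~\ref{th:main}(i), and the case $w_-,w_+>0$ follows from Lemma~\ref{lem:basic}(ii). If for instance $\lambda>\lambda_-$, then $\sum_Nu_-(\lfloor aN\rfloor)<\infty$ by the same lemma. Since $\bP^a_{N,\lambda}(H_N\ge1)\le CNu_-(\lfloor aN\rfloor)$, Kronecker's lemma shows that the Ces\`aro means tend to $0$.
\end{proof}

\end{document}
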